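# A short proof of the isochronous semiclassical trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassanas (2007) expressed the leading coefficient of the semiclassical trace formula, for clean families of periodic orbits with constant period, in terms of the linearized flow. We give a short proof of the whole theorem from the standard pseudodifferential calculus and stationary phase. A factorization of the gradient of the phase replaces the computation of its Hessian. The remaining determinant is read off from one block matrix. The proof also shows that the original hypothesis on the Jordan blocks of the monodromy matrix is unnecessary.

## 1. Introduction

### The theorem

Write $z=(q,p)\in\mathbb R^{2n}$, $J(q,p)=(p,-q)$ and $w_0(u,v)=Ju\cdot v$. The dot product is always bilinear. Let $H$ be real, smooth and bounded below, with
$$
\langle H(z)\rangle\le C\langle H(z')\rangle\langle z-z'\rangle^{\mu},\qquad |\partial^\alpha H|\le C_\alpha\langle H\rangle \tag{1}
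$$
for some $\mu>0$. For small $h>0$, let $\widehat H$ be its self-adjoint Weyl quantization. Assume that $H^{-1}([E-\varepsilon,E+\varepsilon])$ is compact and that $\nabla H\ne0$ on $\Sigma=\{H=E\}$. The Hamiltonian flow $z_t=(q_t,p_t)$, defined by $\dot z_t=J\nabla H(z_t)$ and $z_0=z$, is complete on $\Omega=\{|H-E|<\varepsilon\}$.

Let $\psi\in C_c^\infty((E-\varepsilon,E+\varepsilon))$, and let $f(s)=\frac1{2\pi}\int e^{its}\hat f(t)\,\mathrm dt$ with $\hat f\in C_c^\infty(\mathbb R)$. Put
$$
\mathcal G_E(h)=\operatorname{Tr}\Big[\psi(\widehat H)\,f\Big(\frac{E-\widehat H}{h}\Big)\Big],
$$
$$
\mathcal Z_T=\{z\in\Sigma:z_T=z\},\qquad
\mathcal L=\{T\in\operatorname{supp}\hat f:\mathcal Z_T\neq\emptyset\}.
$$
For $z\in\mathcal Z_T$ set $M=\partial z_T/\partial z$ and $\nu=\nabla H(z)$. Following the notation of [C07], set
$$
E_1=\ker(M-I)^{2n},\qquad V_1=(JE_1)^\perp,
$$
$$
\mathcal E_1=\ker(M-I)\cap T_z\Sigma,\qquad
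\mathcal E_5=\mathcal E_1^\perp\cap E_1\cap T_z\Sigma,\qquad k=\dim\mathcal E_1 .
$$
We write $\Pi_W$ for the orthogonal projection onto $W$. The determinant $\det(w_0|_{E_1})$ is taken in an orthonormal basis, and empty determinants equal $1$.

**Theorem.** *Suppose that $\mathcal L$ is finite. Suppose that for each $T\in\mathcal L$ the set $\mathcal Z_T$ is a finite union of submanifolds, and that at every $z\in\mathcal Z_T$*
$$
T_z\mathcal Z_T=\mathcal E_1,\qquad J\nu\notin(M-I)(T_z\Sigma). \tag{2}
$$

**(a)** *The flow is clean. That is, $\mathcal C=\bigcup_{T\in\mathcal L}\{T\}\times\mathcal Z_T$ is a finite union of submanifolds with tangent spaces*
$$
\{(\tau,v)\in\mathbb R\times T_z\Sigma:\ \tau J\nu+(M-I)v=0\}.
$$

**(b)** *As $h\to0$ there is a complete asymptotic expansion*
$$
\mathcal G_E(h)\sim\frac1{2\pi}\sum_{T\in\mathcal L}\sum_Y(2\pi h)^{\frac{1-\dim Y}2}e^{i\mathcal A(T,Y)/h}
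\Big(\psi(E)\hat f(T)\int_Y d(T,z)\,\mathrm d\sigma_Y+\sum_{j\ge1}a_{j,T,Y}h^j\Big). \tag{3}
$$
*Here $Y$ runs over the connected components of $\mathcal Z_T$, $\sigma_Y$ is the Riemannian measure, and the action $\mathcal A(T,Y)=\int_0^Tp_t\cdot\dot q_t\,\mathrm dt$ is constant on $Y$.*

**(c)** *The density $d$ is smooth on each $Y$, and*
$$
d(T,z)^2=\frac{(-1)^n\,i^{-(k+1)}\,\det(w_0|_{E_1})}
{\det\big((M-I)|_{V_1}\big)\;|\Pi_{E_1}\nu|^2\;\det\big(\Pi_{\mathcal E_5}J(M-I)|_{\mathcal E_5}\big)}. \tag{4}
$$

This is Theorem 2.4 of Cassanas [C07], where (c) is proved under the additional hypothesis
$$
E_1=\ker(M-I)^2. \tag{5}
$$
In [C07] the factor $\psi(E)\hat f(T)$ is written outside the parentheses in (3). If it is nonzero, this only rescales the $a_{j,T,Y}$. If it vanishes, the form (3) is needed, since the lower terms involve derivatives of $\psi$ and $\hat f$.

### Previous work

The trace formula for clean flows, with an invariant description of the density, goes back to Duistermaat and Guillemin [DG]. Semiclassical versions based on Fourier integral operators include [BU, Me, PU]. See [Mo, §1.2] for a recent account of the history.

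Combescure, Ralston and Robert [CRR] gave a simpler proof using coherent states. They compute a Hessian of size $3n+1$, reduce it by row and column operations, and evaluate its determinant for nondegenerate orbits.

The only proof of (4) that I know is that of [C07], which follows their method. It imports from [C06] an oscillatory integral, its critical set, its Hessian, the kernel of that Hessian, and a determinant identity. It then computes a complex determinant in a basis adapted to the Jordan structure of $M$. This last step takes four further lemmas and uses (5).

### What is new

The proof is simplified in three places.

1. **The trace (§3).** We evaluate each propagated Gaussian at its initial centre instead of pairing it with a second Gaussian. No overlap integral has to be computed.
2. **The Hessian (§4).** Periodic points are the zeros of $F=(E-H,\,J(z_t-z))$. The phase satisfies $\mathrm d\varphi=F\cdot\mathrm d\Psi+O(|F|^2)$ for an explicit map $\Psi$, whose Jacobian cancels the amplitude. This one identity gives the critical set, the nondegeneracy, and the formula $d^{-2}=\det(-iF'|_{(\ker F')^\perp})$.
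3. **The determinant (§5).** Regarded as a bilinear form, $F'$ splits into blocks, and (4) can be read off. This replaces the four lemmas and the matrix reductions of [C07], and it removes hypothesis (5).

Several ingredients are known. Lemma 1 is the propagation of Gaussian wave packets [Ha, CR], which we prove for completeness. The representation in §3 is of the type used by Laptev and Sigal [LS], following Laptev, Safarov and Vassiliev. The determinant identity in (6) appears in [R]. The matrix $F'$ is essentially the end product of the reductions in [CRR, §4]. The form $w_0((M-I)u,v)$ is familiar from the character of the Weil representation [T].

### Tools

We use two standard tools. We assume no trace formula, no propagation theorem, and no result of [C06, C07, CRR].

**(A) Pseudodifferential calculus** ([HR]; [DS, Ch. 7–9]). Let $\operatorname{Op}(r)$ be the operator with kernel
$$
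(x,q)\mapsto(2\pi h)^{-n}\int e^{ip\cdot(x-q)/h}r(q,p)\,\mathrm dp .
$$

- There are smooth $r_j$ supported in $H^{-1}(\operatorname{supp}\psi)$, with $r_0=\psi\circ H$, such that $\psi(\widehat H)=\sum_{j<N}h^j\operatorname{Op}(r_j)+O(h^{N-n})$ in trace norm for every $N$. This is usually stated for Weyl quantization. Changing the quantization alters only the $r_j$ with $j\ge1$.
- The trace norm of $\operatorname{Op}(r)$ is $O(h^{-n})$ for $r$ bounded in the Schwartz space $\mathcal S$. If $r,\chi\in C_c^\infty$ and $\chi(p)=1$ near $\operatorname{supp}r$, the trace norm of $\operatorname{Op}(r)(1-\chi(-ih\nabla))$ is $O(h^\infty)$.
- For $h=1$, Weyl operators whose symbols satisfy $|\partial^\alpha a(w)|\le C_\alpha\langle w\rangle^s$, with fixed $s$ and $C_\alpha$, are equicontinuous on $\mathcal S$.

**(B) Stationary phase** ([Hö, Theorems 7.7.1 and 7.7.5], applied in the fibres of a tubular neighbourhood). Let $\varphi$ be smooth on an open subset of $\mathbb R^s$, with $\operatorname{Im}\varphi\ge0$, and let $a\in C_c^\infty$. Call a point *critical* if $\operatorname{Im}\varphi=0$ and $\mathrm d\varphi=0$ there. Amplitudes supported away from the critical points contribute $O(h^\infty)$ to $\int e^{i\varphi/h}a$.

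Let $Y$ be a compact connected $k$-manifold of critical points, along which the Hessian $\varphi_0''$ on the normal space is invertible. A small neighbourhood of $Y$ contributes the asymptotic series
$$
(2\pi h)^{(s-k)/2}e^{i\varphi(Y)/h}\sum_{l\ge0}h^l\int_Y\mathcal D_la\,\mathrm d\sigma_Y .
$$
Here $\mathcal D_l$ is a differential operator of order at most $2l$, and $\mathcal D_0=\det(-i\varphi_0'')^{-1/2}$. The square root is the product of the principal square roots of the eigenvalues.

## 2. Propagating a Gaussian

For $(t,z)\in\mathbb R\times\Omega$ write
$$
\frac{\partial z_t}{\partial z}=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad Q=A+iB,\qquad P=C+iD .
$$
Since this matrix is symplectic,
$$
Q^\top P=P^\top Q,\qquad Q^*P-P^*Q=2iI,\qquad Q^\top D-P^\top B=I .
$$
Hence $Q$ is invertible, $\Gamma=PQ^{-1}$ is symmetric, and
$$
\operatorname{Im}\Gamma=(QQ^*)^{-1}>0,\qquad \det(D-\Gamma B)=(\det Q)^{-1}. \tag{6}
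$$
Define
$$
S=\int_0^tp_s\cdot\dot q_s\,\mathrm ds-tH(z),\qquad
\Theta(t,z,y)=S+p_t\cdot y+\tfrac12\Gamma y\cdot y,
$$
$$
U(t)=e^{-it\widehat H/h},\qquad g_z(x)=e^{ip\cdot(x-q)/h-|x-q|^2/2h}.
$$
Give the monomial $h^jy^\alpha$, with $j\in\mathbb Z$, the *weight* $2j+|\alpha|$.

**Lemma 1.** *There are finite linear combinations $c_m$ of monomials of weight $m$, with coefficients smooth in $(t,z)$, such that for every $N\ge1$*
$$
U(t)g_z=v_{t,z}+O_{L^2}(h^{N/2}),\qquad
v_{t,z}(x)=\sum_{m=0}^{N-1}c_m\,e^{i\Theta/h}\Big|_{y=x-q_t},
$$
*locally uniformly in $(t,z)$. Moreover $c_0=(\det Q)^{-1/2}$, with the branch continued from $c_0=1$ at $t=0$.*

*Proof.* Expand $H$ at $z_t$ to degree $N+1$. Acting on $c\,e^{i\Theta/h}$, the Weyl quantization of the Taylor term of degree $l$ gives $(W_lc)\,e^{i\Theta/h}$. Here $W_l$ is a homogeneous polynomial of degree $l$ in the operators $y$ and $-ih\nabla_y+\Gamma y$. It therefore raises weight by $l$.

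Under the scaling $y=\sqrt h\,y'$, a monomial of weight $m$ times $e^{i\Gamma y\cdot y/2h}$ becomes $h^{m/2}$ times a Schwartz function independent of $h$. Let $\rho(w)$ be the Taylor remainder of $H(z_t+w)$. Its quantization becomes the $h=1$ Weyl operator with symbol $\rho(\sqrt h\,w)$. By (1), every derivative of this symbol is $O(h^{N/2+1}\langle w\rangle^{N+2+\mu})$. By (A), the remainder thus contributes $O_{L^2}(h^{N/2+1})$ whenever $c$ has only nonnegative weights.

The linearized Hamilton equations give
$$
L:=\dot QQ^{-1}=H_{pq}+H_{pp}\Gamma,\qquad -\dot\Gamma=H_{qq}+H_{qp}\Gamma+\Gamma L,
$$
where derivatives of $H$ are taken at $z_t$ and $H_{pq}=(\partial_{p_j}\partial_{q_l}H)_{j,l}=H_{qp}^\top$. Expanding $W_2$ therefore gives
$$
W_2=-\tfrac12\dot\Gamma y\cdot y-ih\Lambda,\qquad
\Lambda=Ly\cdot\nabla_y+\tfrac12\operatorname{tr}L-\tfrac{ih}2H_{pp}\nabla_y\cdot\nabla_y .
$$
By Hamilton's equations, applying $ih\partial_t$ to $c\,e^{i\Theta/h}$ at fixed $x$ replaces $c$ by
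$$
ih\dot c+\big(W_0+W_1-\tfrac12\dot\Gamma y\cdot y\big)c,
$$
where $\dot c$ is taken at fixed $y$. Subtracting, we get
$$
(ih\partial_t-\widehat H)(c\,e^{i\Theta/h})
=\Big(ih(\dot c+\Lambda c)-\sum_{l=3}^{N+1}W_lc\Big)e^{i\Theta/h}+O_{L^2}(h^{N/2+1}).
$$

By Liouville's formula, $c_0=(\det Q)^{-1/2}$ solves $\dot c_0+\Lambda c_0=0$. For $m\ge1$, solve successively
$$
\dot c_m+\Lambda c_m=(ih)^{-1}\sum_{l=3}^{m+2}W_l\,c_{m+2-l},\qquad c_m|_{t=0}=0 .
$$
The right side has weight $m$. The operator $\Lambda$ preserves weight and does not raise the degree in $y$. So this is a linear ODE in a finite-dimensional space.

All terms of weight less than $N+2$ now cancel, so $(ih\partial_t-\widehat H)v_{t,z}=O_{L^2}(h^{N/2+1})$. Since $v_{0,z}=g_z$, Duhamel's formula finishes the proof. ∎

## 3. The trace as an oscillatory integral

**Lemma 2.** *There are $b_j\in C_c^\infty(\Omega)$, with $b_0=\psi\circ H$, such that for every $N\geq1$, with $b=\sum_{j<N}h^jb_j$,*
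$$
\operatorname{Tr}\big(U(t)\psi(\widehat H)\big)=(2\pi h)^{-n}\int b(z)\,v_{t,z}(q)\,\mathrm dz+O(h^{(N-3n)/2}),
$$
*uniformly for bounded $t$.*

*Proof.* Define the $b_j$ by the identity of formal series $\sum h^jb_j=e^{-h\Delta_p/2}\sum h^jr_j$. Taylor's formula for the heat semigroup gives $e^{h\Delta_p/2}b=\sum_{j<N}h^jr_j+O(h^N)$ in $\mathcal S$. Applying $e^{h\Delta_p/2}$ to a symbol multiplies its kernel by $e^{-|x-q|^2/2h}$. So $\operatorname{Op}(e^{h\Delta_p/2}b)$ has kernel $(2\pi h)^{-n}\int b(z)g_z(x)\,\mathrm dp$.

Choose $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi(p)=1$ near $\overline\Omega$. Put $\ell_q(u)=(\chi(-ih\nabla)u)(q)$. This functional on $L^2$ depends continuously on $q$ and has norm $O(h^{-n/2})$. By (A), modulo $O(h^{N-n})$ in trace norm,
$$
\psi(\widehat H)\equiv\operatorname{Op}(e^{h\Delta_p/2}b)\,\chi(-ih\nabla)
=(2\pi h)^{-n}\int b(z)\,\ell_q(\,\cdot\,)\,g_z\,\mathrm dz .
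$$
The right side is an integral of rank-one operators over a compact set. After composition with $U(t)$, its trace is $(2\pi h)^{-n}\int b(z)\,\ell_q(U(t)g_z)\,\mathrm dz$.

By Lemma 1, $\ell_q(U(t)g_z)=\ell_q(v_{t,z})+O(h^{(N-n)/2})$. The semiclassical Fourier transform of $v_{t,z}$ is a Gaussian of width $\sqrt h$ centred at $p_t$, times a polynomial whose coefficients are bounded by powers of $h^{-1}$. Since $\chi=1$ near $p_t$, we get $\ell_q(v_{t,z})=v_{t,z}(q)+O(h^\infty)$. ∎

From now on set $y=q-q_t$. Fourier inversion and Lemma 2 give
$$
\mathcal G_E(h)=\frac{(2\pi h)^{-n}}{2\pi}\iint e^{i\varphi/h}\,\hat f(t)\,b\sum_{m<N}c_m\;\mathrm dt\,\mathrm dz+O(h^{(N-3n)/2}), \tag{7}
$$
where
$$
\varphi(t,z)=Et+S+p_t\cdot y+\tfrac12\Gamma y\cdot y .
$$

## 4. Proof of (a) and (b)

On $\mathbb R\times\Omega$ define
$$
F(t,z)=\big(E-H(z),\ p_t-p,\ q-q_t\big),\qquad
\Psi(t,z)=\big(t,\ q,\ p_t+\Gamma y\big).
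$$
Then $\mathcal C$ is the set of zeros of $F$ with $t\in\operatorname{supp}\hat f$, and $\Psi$ is the identity on $\mathcal C$. At a point $(T,z)\in\mathcal C$,
$$
F'=\begin{pmatrix}0&-\nu^\top\\-\nu&J(M-I)\end{pmatrix}. \tag{8}
$$

**Cleanness.** The kernel $K$ of (8) is the space displayed in (a). The second condition in (2) forces $\tau=0$ on $K$. So $K=\{0\}\times\mathcal E_1$, which by the first condition is the tangent space of $\mathcal C$. This proves (a).

In particular, $2n+1-k$ components of $F$ have independent differentials at $(T,z)$. Locally they cut out a $k$-manifold containing $F^{-1}(0)$. By hypothesis, $\{T\}\times\mathcal Z_T$ contains a $k$-manifold through the same point, so all these sets coincide near that point. Thus the compact set $\mathcal Z_T$ has finitely many components $Y$, and each is a compact manifold.

**The gradient of the phase.** The first variation formula for the action reads $\mathrm dS=p_t\cdot\mathrm dq_t-p\cdot\mathrm dq-H\,\mathrm dt$, with all differentials taken in $(t,z)$. Hence
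$$
\mathrm d\varphi=(E-H)\,\mathrm dt+(p_t-p)\cdot\mathrm dq+y\cdot\mathrm d(p_t+\Gamma y)-\tfrac12\,y\cdot(\mathrm d\Gamma)y .
$$
In other words,
$$
\boxed{\ \nabla\varphi=(\Psi')^\top F+O(|y|^2).\ } \tag{9}
$$
By (6), $\operatorname{Im}\varphi\ge0$, with equality exactly when $y=0$. At such points $\Psi'$ is block triangular, and
$$
\det\Psi'=\det(D-\Gamma B)=c_0^2\ne0 . \tag{10}
$$
So the critical points of $\varphi$ are exactly the zeros of $F$. On $\{T\}\times Y$ the phase is therefore constant, and it equals $ET+S=\mathcal A(T,Y)$.

**The Hessian determinant.** Differentiating (9) at a point of $\mathcal C$ gives $\varphi''=(\Psi')^\top F'$. So the symmetric matrix $\varphi''$ kills $K$. Also $\Psi'$ is the identity on $K$, because $\Psi$ is the identity on $\mathcal C$. In the splitting $K\oplus K^\perp$ we thus have
$$
\varphi''=\begin{pmatrix}0&0\\0&\varphi_0''\end{pmatrix},\qquad
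\Psi'=\begin{pmatrix}I&*\\0&R\end{pmatrix},\qquad\text{and hence}\qquad
F'=\begin{pmatrix}0&0\\0&F_0'\end{pmatrix}, \tag{11}
$$
with $\varphi_0''=R^\top F_0'$. The block $F_0'$ is invertible since $\ker F'=K$, and $\det R=c_0^2$ by (10). Therefore
$$
\det\varphi_0''=c_0^2\,\det F_0'\neq0 . \tag{12}
$$

**Stationary phase.** Apply (B) to (7), with $s=2n+1$. The principal amplitude $\hat f\,(\psi\circ H)\,c_0$ gives an expansion of the form (3), with the smooth density
$$
d=c_0\,\det(-i\varphi_0'')^{-1/2}.
$$

Every other term of the amplitude has the form $h^jy^\alpha a(t,z)$, with weight $2j+|\alpha|\ge1$. Since $y=0$ on $\mathcal C$, the function $\mathcal D_l(y^\alpha a)$ vanishes there unless $2l\ge|\alpha|$. So inside the parentheses of (3), this term contributes only powers $h^{j+l}$ whose exponent is an integer and is at least half the weight. In particular, the exponent is at least $1$.

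Increasing $N$ adds only terms of weight at least $N$, so each coefficient is independent of $N$ for large $N$. This proves (b). By (12), the amplitude $c_0$ cancels from $d^2$:
$$
d^2=\frac1{\det(-iF_0')}=\frac{i^{\,2n+1-k}}{\det F_0'} . \tag{13}
$$

## 5. Proof of (c)

We have $\mathbb R^{2n}=E_1\oplus\operatorname{im}(M-I)^{2n}$, and both summands are $M$-invariant. They are $w_0$-orthogonal, because $w_0(u,(M-I)v)=w_0((M^{-1}-I)u,v)$. By dimension, the second summand is $V_1$. In particular, $w_0$ is nondegenerate on both summands.

The flow preserves its own vector field, so $MJ\nu=J\nu$. Thus $J\nu\in E_1$, which gives $\nu\perp V_1$. Since $\nu\ne0$, it follows that $\lambda:=|\Pi_{E_1}\nu|>0$. With $e=\Pi_{E_1}\nu/\lambda$, we obtain the orthogonal decomposition
$$
E_1=\mathcal E_1\oplus\mathbb Re\oplus\mathcal E_5 .
$$

Choose an orthonormal basis of $E_1$ adapted to this decomposition, and a *symplectic* basis of $V_1$. Let $G$ be the matrix with these $2n$ columns. The matrix $G^\top JG$ is block diagonal, and its $V_1$ block has determinant $1$. Hence
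$$
(\det G)^2=\det(w_0|_{E_1}). \tag{14}
$$

Consider the bilinear form $\beta(u,v)=F'u\cdot v$ on $\mathbb R^{1+2n}$. By (8), it equals $w_0((M-I)u,v)$ on $\mathbb R^{2n}$. Take the family consisting of the unit vector in the $t$ direction, the vector $e$, and the chosen bases of $\mathcal E_5$ and $V_1$. On this family $\beta$ has the matrix
$$
\mathcal B=\begin{pmatrix}
0&-\lambda&0&0\\
-\lambda&*&*&0\\
0&*&\beta|_{\mathcal E_5}&0\\
0&0&0&\beta|_{V_1}
\end{pmatrix}.
$$
In a symplectic basis, $\det\beta|_{V_1}=\det((M-I)|_{V_1})$. Expanding along the first row and column gives
$$
\det\mathcal B=-\lambda^2\,\det\big(\Pi_{\mathcal E_5}J(M-I)|_{\mathcal E_5}\big)\,\det\big((M-I)|_{V_1}\big). \tag{15}
$$

By (11), projecting the family orthogonally onto $K^\perp$ does not change $\mathcal B$. The projected vectors span a parallelepiped of volume $|\det G|$, because the omitted columns of $G$ are an orthonormal basis of $K=\{0\}\times\mathcal E_1$. So $\det\mathcal B=(\det G)^2\det F_0'$. With (13) and (14), this gives
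$$
d^2=\frac{i^{\,2n+1-k}\,\det(w_0|_{E_1})}{\det\mathcal B}.
$$
Insert (15) and use $-i^{\,2n+1-k}=(-1)^ni^{-(k+1)}$. The result is (4). ∎

## 6. Two remarks

**The density does not depend on the method.** For $a\in C_c^\infty(\Omega)$, the operator $\psi(\widehat H)\operatorname{Op}(a)$ has an expansion as in (A), with $r_0=a\,(\psi\circ H)$. The same proof computes the trace with this observable inserted, and it replaces $d$ by $a\,d$ in (3). Localizing $\hat f$ and $a$ near $(T,z)$ shows that $\widehat H$ determines $d$ pointwise. So $d$ is the usual Duistermaat–Guillemin density, with its Maslov phase included.

**Hypothesis (5) can fail where (2) holds.** On an open subset of $\mathbb R^6$, take symplectic coordinates $(\theta_1,\theta_2,x;I_1,I_2,\xi)$, where $(\theta_j,I_j)$ are angle-action coordinates in the first two planes. Let $H=I_1+(I_2-1)x+\xi^2/2$ there. The equations of motion are
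$$
\dot\theta_1=1,\qquad\dot\theta_2=x,\qquad\dot x=\xi,\qquad\dot\xi=1-I_2,\qquad\dot I_1=\dot I_2=0 .
$$
For $E>0$, the torus $\{I_1=E,\ I_2=1,\ x=\xi=0\}$ is a component of $\mathcal Z_{2\pi}$ on which (2) holds. Its monodromy matrix has a Jordan block of size four at the eigenvalue $1$.
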